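\documentclass[aps,prd,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs,slashed}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zb}{\bar z}
\newcommand{\ab}{\bar\alpha}
\newcommand{\K}{\mathcal K}
\newcommand{\oct}{{}^3S_1^{[8]}}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\bn}{\boldsymbol e}
\newcommand{\bp}{\boldsymbol\epsilon}
\begin{document}
\title{Finite-Mass and Cone Effects on Quarkonium Fragmentation in Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate quarkonium fragmentation inside a jet to all powers of $M/(p_TR)$, the ratio of the quarkonium mass to the jet scale. Existing quarkonium fragmenting jet functions (FJFs) keep only the leading power, and a recent horizon-inspired softening law does not depend on the jet radius. We obtain the order-$\alpha_s^2$ FJFs in closed form for gluon and light-quark fragmentation into $\oct$, ${}^1S_0$ and ${}^3P_J$ pairs. The $\oct$ spectrum is positive below the endpoint, has no threshold double logarithm, and fixes the polarization without a relaxation ansatz. For independent soft emission, the same calculation yields an energy-sharing law with explicit cone dependence. In CMS bottomonium kinematics only 58--76\% of the mean radiated momentum then lowers the momentum fraction; the rest leaves the jet. With a 15\% softening included, the low-to-high fraction ratio in this channel is 0.15--0.26, compared with 0.31--0.69 for the leading-power FJF and 0.09--0.29 in the data. The low-fraction excess that disfavored additional softening is absent in two jet-momentum bins and reduced in the third. This comparison is a fixed-order, single-channel estimate and not a complete fiducial prediction.
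\end{abstract}
\maketitle

\section{Introduction and scope}

In nonrelativistic QCD (NRQCD), a heavy-quark pair is created at short distances and binds with a probability given by a long-distance matrix element (LDME) \cite{BBL}. The radiation that accompanies a quarkonium $\mathcal Q$ in a jet tests both steps \cite{Baumgart,Bain,Kang}. For jet transverse momentum $p_T$, jet radius $R$ and quarkonium mass $M$, we define
\begin{equation}
 z=\frac{p_T^{\mathcal Q}}{p_T},\qquad
 \zeta=\frac{p_TR}{M},\qquad
 x=\left(\frac{p_T^{\mathcal Q}R}{M}\right)^2=z^2\zeta^2 .
 \label{eq:def}
\end{equation}
The $z$ spectra of prompt $J/\psi$ at LHCb \cite{LHCb} and of $\Upsilon(nS)$ at CMS \cite{CMS} are softer than PYTHIA predicts.

Yang \cite{Yang} proposed that formation multiplies $z$ by $M/(M+E)$, with $E$ drawn from a thermal law at a string-horizon temperature. This produces shifts of the observed order for both species. The sharing law, the probability of no shift and a spin-relaxation function are separate postulates, and the jet cone does not enter. That work also found that the shift worsens the low-$z$ excess of the next-to-leading-order (NLO) bottomonium calculation of Ha et al.\ \cite{Ha}.

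The latter calculation and its counterparts for charmonium and $P$ waves \cite{Wang,HaP} use FJFs at leading power in $1/\zeta$. Reference~\cite{Ha} names the missing mass terms as a possible cause of its excess. The expansion parameter is in fact $1/x$, and $x$ is of order one in the low-$z$ part of the CMS sample. A test of any formation law therefore needs a baseline that is valid there.

We derive that baseline and obtain the formation law from its soft limit. Finite-mass jet functions are known for open heavy flavor \cite{Bauer,Dai}. The inclusive NRQCD fragmentation functions are also known \cite{BY93,BY94,BR,BL,MQZ}, and unintegrated splittings appear in transverse-momentum-dependent fragmentation \cite{Bongallino} and in parton showers \cite{Cooke}. We claim no novelty for these ingredients. The results that are new, to our knowledge, are the quarkonium FJFs at arbitrary $\zeta$, the cone-dependent sharing law, and their consequences for the spectrum and spin.

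Throughout we neglect terms of relative order $R^2$ and $(M/p_T^{\mathcal Q})^2$, and work at leading order in the heavy-quark velocity in each channel. At this accuracy the transverse, projected and light-cone definitions of $z$ coincide. The quarkonium is clustered as one particle. Jets initiated by the heavy quark itself are not treated.

\section{Momentum redistribution at finite mass}

\subsection{Emission densities for the octet pair}

A parent parton of momentum $K=p+k$ produces a pair of momentum $p$ and mass $M=2m_Q$, together with a massless parton $k$. Let $n$ be a lightlike vector, $z=n\cdot p/n\cdot K$ and $\zb=1-z$. In the frame $\boldsymbol K_\perp=0$, write $\boldsymbol p_\perp=-\boldsymbol k_\perp=\bk$. Then
\begin{equation}
 s=K^2=M^2\,\frac{1+\zb t}{z},\qquad
 t=\frac{\kappa^2}{\zb^2M^2}
  =\left(\frac{p_T^{\mathcal Q}\Delta R}{M}\right)^2 ,
 \label{eq:kin}
\end{equation}
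where $\Delta R$ is the separation of $p$ and $k$. The anti-$k_T$ algorithm merges them exactly when $t<x$.

Consider $g^*\to Q\bar Q[\oct]+g$ in the gauge $n\cdot A=0$. Let $a,b,c$ be the colors of the parent, pair and emitted gluon, and let $e$ and $\epsilon$ be real polarization vectors of the last two. We project the pair with $2T^b\slashed e(\slashed p+M)/(4M)$. The Born coefficient is $d_0\delta(1-z)$, with $d_0=\pi\alpha_s/(24m_Q^3)$.

The two diagrams with emission from the heavy-quark line have Dirac traces $\pm W^\mu$, where
\begin{equation}
 W^\mu=(p\cdot\epsilon)\,e^\mu+(e\cdot\epsilon)\,k^\mu
       -(e\cdot k)\,\epsilon^\mu .
\end{equation}
Their sum is $2g^2f^{abc}W^\mu/(s-M^2)$. In the third diagram the pair couples to a three-gluon vertex through $g\tilde e/M^2$, with $\tilde e=e-p\,(n\cdot e)/(n\cdot p)$. Up to terms proportional to $K^\mu$, this vertex gives $2gf^{abc}W^\mu$ on contraction with $e$ and $-gf^{abc}s\,\epsilon^\mu$ on contraction with $p$. The total current is
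\begin{equation}
 J^\mu=g^2f^{abc}\,\frac{s}{M^2}
 \left[\frac{2W^\mu}{s-M^2}
 +\frac{n\cdot e}{n\cdot p}\,\epsilon^\mu\right].
 \label{eq:current}
\end{equation}

The factor $s$ cancels the parent propagator. The numerator of that propagator reduces to a sum over two transverse vectors $\epsilon_0$, since its instantaneous part is power suppressed. After division by the Born factor $g/M^2$, the amplitude is $2gf^{abc}V/(s-M^2)$. For a transverse pair, in terms of two-dimensional vectors,
\begin{align}
 V_T={}&\frac{(\bk\cdot\bp)(\bn\cdot\bp_0)}{\zb}
 +\frac{(\bk\cdot\bn)(\bp\cdot\bp_0)}{z}\nonumber\\
 &-(\bk\cdot\bp_0)(\bn\cdot\bp).
\end{align}
For a longitudinal pair, $e=p/M-Mn/(n\cdot p)$. The part $p/M$ cancels the second term of Eq.~\eqref{eq:current}, which leaves $V_L=-M(\zb/z)\,\bp\cdot\bp_0$. The polarization sums are
\begin{gather}
 \sum V_T^2=\frac{2\kappa^2P(z)}{z\zb},\qquad
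 \sum V_L^2=\frac{2M^2\zb^2}{z^2},\nonumber\\
 P(z)\equiv\frac{(1-z\zb)^2}{z\zb}.
\end{gather}
We average over $\epsilon_0$ and multiply by the phase space $\dd z\,\dd\kappa^2/(16\pi^2z\zb)$. With $\ab=C_A\alpha_s/\pi$, the emission density is
\begin{equation}
 \frac{\dd N_g}{\dd z\,\dd t}
 =\ab\,\frac{P(z)\,t+\zb/z}{(1+t)^2}.
 \label{eq:gdens}
\end{equation}
The first term is transverse and has the usual dead cone \cite{DKT}. The second is longitudinal and has none.

For a light-quark parent the only diagram is $q^*\to qg^*$. With $\hat K$ the on-shell projection of $K$, the trace $\frac12\mathrm{Tr}[\slashed k\,\slashed{\tilde e}\,\slashed{\hat K}\,\slashed{\tilde e}]$ equals $2\kappa^2(1+\zb^2)/(z^2\zb)$ for the transverse sum and $4M^2\zb/z^2$ for the longitudinal state. Multiplying by $g^2C_F/s^2$ and the same phase space gives, with $\tau=\zb t$,
\begin{equation}
 \frac{\dd N_q}{\dd z\,\dd\tau}
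 =\frac{C_F\alpha_s}{2\pi}\,
 \frac{(1+\zb^2)\,\tau+2\zb}{z\,(1+\tau)^2}.
 \label{eq:qdens}
\end{equation}

Define
\begin{equation}
 H(x)=\frac{x}{1+x},\qquad F(x)=\ln(1+x)-H(x).
\end{equation}
Integration over $t<x$ yields the in-cone spectra
\begin{align}
 \K_g^T&=d_0\ab\,P(z)F(x),\qquad
 \K_g^L=d_0\ab\,\frac{\zb}{z}\,H(x),\nonumber\\
 \K_q^T&=d_0\frac{C_F\alpha_s}{2\pi}\,\frac{1+\zb^2}{z}\,F(\zb x),
 \label{eq:K}\\
 \K_q^L&=d_0\frac{C_F\alpha_s}{2\pi}\,\frac{2\zb}{z}\,H(\zb x).\nonumber
\end{align}
All four are positive for $0<z<1$ and $x>0$. Since $\kappa=\zb M\sqrt t$ is the quarkonium momentum transverse to the jet axis, Eqs.~\eqref{eq:gdens} and \eqref{eq:qdens} also give the joint distribution of the two CMS observables $z$ and $p_T^{\rm rel}$.

\subsection{The complete jet function}

Let $\xi$ be the fraction of the parent momentum carried by the jet. The semi-inclusive FJF $\mathcal G_{i,\chi}$ for parton $i$ and pair channel $\chi$ enters as \cite{KRV}
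\begin{equation}
 \frac{\dd\sigma}{\dd p_T\,\dd z}
 =\sum_{i,\chi}\langle\mathcal O_\chi\rangle\!\int\!\frac{\dd\xi}{\xi}\,
 \frac{\dd\sigma_i}{\dd p_T^i}\Big(\frac{p_T}{\xi},\mu\Big)\,
 \mathcal G_{i,\chi}(\xi,z).
\end{equation}
Let $d_{i,\chi}(\xi,\mu)$ be the inclusive $\overline{\rm MS}$ fragmentation coefficient through order $\alpha_s^2$ \cite{BL,MQZ}. Our central result is that, to this order and for every $\zeta$,
\begin{align}
 \mathcal G_{i,\chi}(\xi,z)={}&\delta(1-z)\,d_{i,\chi}(\xi,\mu)
 +\delta(1-\xi)\,\K_{i,\chi}(z,z^2\zeta^2)\nonumber\\
 &-\delta(1-z)\,\K_{i,\chi}(\xi,\zeta^2).
 \label{eq:master}
\end{align}
Each endpoint pole $1/(1-z)$ or $1/(1-\xi)$ in $\K$ is read as a plus distribution.

To derive it, note that at most one parton accompanies the pair. If that parton is clustered, then $\xi=1$, $p_T^{\mathcal Q}=zp_T$ and $t<z^2\zeta^2$. This gives the second term. Otherwise the pair alone is the jet, so $z=1$, $p_T^{\mathcal Q}=p_T$ and $t>\zeta^2$. Write this range as all $t$ minus $t<\zeta^2$. The unrestricted integral combines with the Born term, virtual corrections and counterterms to give the first term. The subtracted range gives the third.

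The last two terms have bounded $t$ and hence no ultraviolet pole. The mass excludes a collinear pole. In $4-2\varepsilon$ dimensions their only singularity has the form $\zb^{-1-2\varepsilon}h_\varepsilon(z,x)$, with $h_\varepsilon$ regular at $z=1$. Now use
\begin{equation}
 \zb^{-1-2\varepsilon}=-\frac{\delta(\zb)}{2\varepsilon}
 +\frac{1}{(1-z)_+}+O(\varepsilon).
\end{equation}
Both terms contain $\delta(1-\xi)\delta(1-z)h_\varepsilon(1,\zeta^2)/(2\varepsilon)$, with opposite signs. These pieces cancel to all orders in $\varepsilon$, and no finite contact term is left. The remainder can be evaluated in four dimensions, which establishes Eq.~\eqref{eq:master}.

Two limits check the result. For $\zeta\to0$, $\K$ vanishes and the jet contains only the quarkonium. For $x\to\infty$, $H\to1$ and
\begin{equation}
 F\to\ln x-1=\ln\frac{z^2\zb^2p_T^2R^2}{\mu^2}
 +\left[\ln\frac{\mu^2}{\zb^2M^2}-1\right].
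 \label{eq:limit}
\end{equation}
Multiplied by $\ab P(z)$, the first term is the massless in-cone matching coefficient \cite{KRV}, and the bracket is the NLO transverse fragmentation function \cite{BL}. The limit of $\K_g^L$ is the longitudinal function of Ref.~\cite{BR}.

All explicit dependence on $\mu$ in Eq.~\eqref{eq:master} resides in $d_{i,\chi}$, so $\mathcal G$ obeys the usual evolution in $\xi$ at this order. The difference between Eq.~\eqref{eq:master} and its large-$\zeta$ limit can be added to a resummed calculation without double counting.

\subsection{Spin-singlet and $P$-wave channels}

The derivation of Eq.~\eqref{eq:master} is independent of the channel. The remaining gluon channels that feed vector quarkonia at this order are ${}^1S_0$ and ${}^3P_J$. Their singlet and octet versions differ only by a color factor \cite{MQZ}.

Set $\hat s=s/M^2$, $u=\hat s-1$ and $v=2\zb(z\hat s-1)$. Up to constant factors, the Braaten--Yuan densities in $(z,\hat s)$ are $(u^2-v\hat s)/(\hat s^2u^2)$ for ${}^1S_0$ \cite{BY93} and $f_J/(\hat s^2u^4)$ for ${}^3P_J$ \cite{BY94}, where
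\begin{align}
 f_0&=(\hat s-3)^2\,(u^2-v\hat s),\nonumber\\
 f_1&=6\hat s^2\,[u^2-v(\hat s-2)],\\
 f_2&=2\,[u^2(\hat s^2+6)-v\hat s(\hat s^2-6\hat s+6)].\nonumber
\end{align}
By Eq.~\eqref{eq:kin}, the cone restricts $\hat s$ to $1/z<\hat s<(1+\zb x)/z$. The integrals of $\hat s^{-2}$, $(\hat su)^{-1}$ and $u^{-j-1}$ over this range are
\begin{gather}
 a=\frac{z\zb x}{1+\zb x},\qquad
 \ell=\ln\frac{1+x}{1+\zb x},\nonumber\\
 b_j=\frac1j\Big(\frac{z}{\zb}\Big)^{j}\left[1-(1+x)^{-j}\right].
\end{gather}
Partial fractions then give
\begin{align}
 I_S={}&a-2\zb\ell+2\zb^2b_1,\nonumber\\
 I_0={}&9a-6(2+3\zb)\ell+[4+2\zb(9-z)]b_1\nonumber\\
 &-8\zb(1+\zb)b_2+8\zb^2b_3,\nonumber\\
 I_1={}&6(1-2z\zb)b_1+12\zb b_2-12\zb^2b_3,\label{eq:I}\\
 I_2={}&12a-24(1+\zb)\ell+[14+4\zb(6-z)]b_1\nonumber\\
 &-4\zb(1+4\zb)b_2+4\zb^2b_3.\nonumber
\end{align}
For $z<1$ the normalization is $\K_{g,\chi}=d_{g,\chi}(z)I_\chi(z,x)/I_\chi(z,\infty)$. The $P$-wave spectra have only a simple endpoint pole, as the derivation above requires. The limit $x\to\infty$ returns the inclusive shapes; for example, $I_S\to3z-2z^2+2\zb\ln\zb$ and $I_1\to8z/\zb-2z(1+4z)$.

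\subsection{The energy-sharing law}

Work in the quarkonium rest frame. Label each accompanying massless quantum by its transverse momentum $k_\perp$ and its rapidity $y$ along the flight direction. Then $t=e^{-2y}$, and a soft quantum lies in the cone when $y>y_R=-\frac12\ln x$. The light-cone fraction retained by the quarkonium is
\begin{equation}
 q=\frac{M}{M+E},\qquad E=\sum_{y_i>y_R}k_{\perp i}\,e^{y_i}.
 \label{eq:share}
\end{equation}
The mass-ratio form postulated in Ref.~\cite{Yang} is thus a kinematic identity, provided $E$ is the light-cone momentum radiated \emph{inside the cone}.

For $\zb\to0$ we have $k_\perp=\zb M\sqrt t$, and Eq.~\eqref{eq:gdens} factorizes:
\begin{equation}
 \dd N=\nu(k_\perp)\,\dd k_\perp\,\frac{\dd y}{(1+e^{2y})^2},
 \qquad \nu_{\rm pert}=\frac{2\ab}{k_\perp}.
 \label{eq:soft}
\end{equation}
We make two assumptions about formation. It adds a nonnegative spectrum $\nu$ with this same rapidity profile, and its quanta are emitted independently. The first is the usual premise of effective-coupling models of power corrections \cite{DW,NW,DMS}. Neither is a theorem of QCD.

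Poisson statistics now determine the whole distribution of $E$:
\begin{equation}
 \ln\langle e^{-\beta E}\rangle
 =-\!\int\!\dd k_\perp\,\nu\!\int_{y_R}^{\infty}\!\dd y\,
 \frac{1-\exp(-\beta k_\perp e^{y})}{(1+e^{2y})^2}.
 \label{eq:laplace}
\end{equation}
Let $N=\int\nu\,\dd k_\perp$ and $\Lambda_g=\int k_\perp\nu\,\dd k_\perp$. The limit $\beta\to\infty$ gives the probability $S$ of no shift, and the derivative at $\beta=0$ gives the mean:
\begin{gather}
 S=e^{-NF(x)/2},\qquad
 \langle E\rangle=\frac{\pi}{4}\Lambda_g\,f(x),\nonumber\\
 f(x)=\frac{2}{\pi}\left[\arctan\sqrt x-\frac{\sqrt x}{1+x}\right].
 \label{eq:f}
\end{gather}
The function $f$ rises from 0 to 1 and does not depend on the shape of $\nu$. By convexity, $\langle q\rangle\ge M/(M+\langle E\rangle)$.

The complementary fraction $1-f$ leaves the jet. For large $x$, $1-f\simeq4/(\pi\sqrt x)$, so the mean loss of jet momentum is $\Lambda_g/R$. This is the hadronization correction for gluon jets, for which $\Lambda_g$ is about 1~GeV \cite{DMS}. The size of the shift is therefore tied to a quantity that is independent of quarkonium data.

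Selecting a fixed jet $p_T$ weights each event according to this loss. To leading order in $E/M$ the weight involves only quanta outside the cone, and it cancels from the normalized distribution. Equation~\eqref{eq:laplace} applies to the Born configuration. A hard parton inside the jet changes the color flow, which affects the mean at order $\alpha_s\Lambda_g/M$.

\subsection{The endpoint}

Near $z=1$, the gluon spectrum behaves as $d_0\ab F(\zeta^2)/(1-z)_+$. There is no term $[\ln\zb/\zb]_+$ at any $\zeta$. Equation~\eqref{eq:limit} shows how this arises at leading power. For a large Mellin moment $j$, the fragmentation function contributes $-\ab\ln^2j$ and the matching coefficient contributes $+\ab\ln^2j$.

The first of these is resummed in Ref.~\cite{CKL}, and is combined with NLO matching coefficients in Refs.~\cite{Ha,HaP}. Exponentiating only one of the two gives
\begin{equation}
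 e^{-\ab\ln^2j}(1+\ab\ln^2j)=1-\tfrac12\ab^2\ln^4j+\cdots .
\end{equation}
This term is absent when the in-cone emissions themselves are exponentiated. At fixed coupling, Eq.~\eqref{eq:laplace} with $\nu_{\rm pert}$ and $\zb<1$ has exponent $-\eta\ln j$, where $\eta=\ab F(\zeta^2)$. The distribution then behaves as $\zb^{\,\eta-1}$. Running-coupling and non-global corrections start at $\alpha_s^2\ln^2j$ and are not included here. Since $\eta<0.6$ at the kinematics used below, fixed-coupling radiation alone gives no turnover below $z=1$.

\section{Fragmentation tests and their scope}

\subsection{Size of the mass terms}

The CMS bins are 60--75, 75--100 and $>100$~GeV, with $R=0.4$ \cite{CMS}. We represent them by $p_T=66$, 85 and 125~GeV and take $M=9.46$~GeV. Table~\ref{tab:mass} compares the gluon spectrum with two approximations. The leading-power form is too small and can be negative. The single logarithm $P(z)\ln\zeta^2$ generated by evolution from $M$ to $p_TR$ is too large by a factor of two to five. Neither approximates the spectrum in this region.

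\begin{table}[t]
\caption{Gluon $\oct$ spectrum $\K_g^T+\K_g^L$ in units of $d_0\ab$. LP is $P(z)(\ln x-1)+\zb/z$ and LL is $P(z)\ln\zeta^2$. The last column is Eq.~\eqref{eq:lambda}.}
\label{tab:mass}
\centering\small
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
$p_T$ (GeV)&$z$&$x$&full&LP&LL&$\lambda_\theta$\\
\midrule
66 &0.50&1.95&1.61&0.25&4.6&$-0.17$\\
66 &0.73&4.15&3.02&1.75&6.7&0.64\\
85 &0.30&1.16&1.95&$-0.19$&7.6&$-0.57$\\
85 &0.65&5.46&3.13&2.37&6.7&0.49\\
125&0.19&1.01&3.05&$-0.35$&15.5&$-0.65$\\
125&0.40&4.47&3.35&2.70&8.0&$-0.07$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The horizon benchmark with a cone}

Reference~\cite{Yang} uses the string scales $T_H=0.174$~GeV and $E_{\rm br}=2\pi T_H=1.09$~GeV \cite{Castorina}. We set $\Lambda_g=E_{\rm br}$, which is compatible with the gluon-jet value. The total mean, $\pi\Lambda_g/4=0.86$~GeV, then equals the mean energy assigned there to $\Upsilon(1S)$. In this respect the earlier prescription corresponds to $f=1$.

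A thermal spectrum $\nu=Nk_\perp e^{-k_\perp/T_H}/T_H^2$ has $\Lambda_g=2NT_H$ and hence $N=\pi$. No quarkonium radius is needed. Table~\ref{tab:form} shows that the cone weakens the shift for both species and makes it grow with $p_TR$.

\begin{table}[t]
\caption{Formation law at $x=\zeta^2$. Only $S$ uses the thermal shape. The $J/\psi$ row has $R=0.5$ and is indicative, because $E/M$ is not very small. Reference~\cite{Yang} has $\langle q\rangle=0.919$ for $\Upsilon(1S)$ and 0.758 for $J/\psi$ at every $p_T$.}
\label{tab:form}
\centering\small
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
$\mathcal Q$&$p_T$ (GeV)&$\zeta$&$f$&$\langle E\rangle$ (GeV)&$\langle q\rangle\ge$&$S$\\
\midrule
$\Upsilon$&66&2.79&0.58&0.50&0.950&0.13\\
$\Upsilon$&85&3.59&0.66&0.57&0.943&0.07\\
$\Upsilon$&125&5.29&0.76&0.66&0.935&0.02\\
$J/\psi$&25&4.04&0.70&0.60&0.838&0.05\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The negative control reconsidered}

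The control of Ref.~\cite{Yang} uses the ratio $L$ of the yield in $z_{\min}<z<z_c$ to the yield above $z_c$. The three windows are $(0.5,0.73)$, $(0.3,0.65)$ and $(0.1,0.40)$. We keep the $\oct$ channel, which Ref.~\cite{Ha} finds to be dominant, and apply the cuts $p_T^{\mathcal Q}>15$~GeV and $p_T^\mu>6$~GeV.

In the collinear limit the muon cut reads $|\cos\theta|<c$, where $c=1-12\,\mathrm{GeV}/(zp_T)$ and $\theta$ is the helicity angle. The acceptances are $A_T=(3c+c^3)/4$ and $A_L=(3c-c^3)/2$ above the $p_T^{\mathcal Q}$ cut, and zero below it. If all fractions are rescaled by a common retention $q$, the leading term of $L$ is
\begin{align}
 L(q)&=\sum_{\lambda=T,L}\int_{z_{\min}/q}^{z_c/q}\!\dd z\,
 \frac{A_\lambda(qz)}{A_T(q)}\,
 \frac{\K_g^\lambda+r\K_q^\lambda}{d_0}\nonumber\\
 &\equiv\alpha_s\,(c_g+r\,c_q).
 \label{eq:L}
\end{align}
Here $r$ is the ratio of light-quark to gluon production rates. The LDME and the overall hard cross section cancel.

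We evaluate $q=1$ and $q=0.85$. The second value multiplies the formation retention of Table~\ref{tab:form} by 0.90, the mass ratio for feeddown from the heaviest parent, $\chi_b(3P)$. It assigns that largest feeddown shift to every event, with $\zeta$ and the helicity weights held fixed, and serves as a sensitivity test.

\begin{table*}[t]
\caption{Low-to-high ratio $L$ for $\Upsilon(1S)$. The CMS, FJF and FJF+$H$ columns are quoted from Ref.~\cite{Yang}, which digitized Refs.~\cite{CMS,Ha} and applied its horizon shift $H$. The remaining columns follow from Eq.~\eqref{eq:L} with the benchmark choices $r=1/2$ and $0.18\le\alpha_s\le0.25$, corresponding to scales between $M$ and about 3~GeV. The ranges are not confidence intervals.}
\label{tab:L}
\centering\small
\begin{tabular}{@{}lccccccc@{}}
\toprule
&&&&\multicolumn{2}{c}{finite mass, $q=1$}&\multicolumn{2}{c}{finite mass, $q=0.85$}\\
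bin (GeV)&CMS&FJF&FJF+$H$&$(c_g,c_q)$&$L$&$(c_g,c_q)$&$L$\\
\midrule
60--75&0.289&0.526--0.693&0.918--1.356&$(0.42,0.05)$&0.08--0.11&$(0.80,0.05)$&0.15--0.20\\
75--100&0.229&0.541--0.684&0.789--1.026&$(0.68,0.15)$&0.14--0.19&$(0.98,0.15)$&0.19--0.26\\
$>100$&0.086&0.311--0.366&0.348--0.416&$(0.64,0.22)$&0.14--0.19&$(0.77,0.25)$&0.16--0.22\\
\bottomrule
\end{tabular}
\end{table*}

Table~\ref{tab:L} reverses the sign of the control in the two lower bins. The unshifted baseline lies below the data, and softening moves it toward them. In the highest bin an excess remains, by a factor of 1.6--2.6 instead of 3.6--4.8. With $q=0.85$, the difference from CMS is smaller in every bin than for either earlier calculation.

This comparison has definite limits. It omits corrections of relative order $\alpha_s$, the other channels, the underlying event and the muon rapidity cuts. We have not reproduced the numerics of Ref.~\cite{Ha}, so we do not apportion the difference among mass terms, evolution and channel content.

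CMS also clusters the individual muons and requires both to belong to the jet. Their opening angle is at least $2R/\sqrt x$, which exceeds $R$ over most of the three windows. This requirement is absent from Eq.~\eqref{eq:L} and from the cuts listed in Sec.~4.3 of Ref.~\cite{Ha}. We expect it to lower $L$, reducing the last excess and enlarging the first deficit.

\section{Polarization from the same emission}

Heavy-quark spin symmetry passes the helicity of a $\oct$ pair to a directly produced vector quarkonium. The longitudinal population is $\rho_{00}=\K^L/(\K^T+\K^L)$, and the polar anisotropy is $\lambda_\theta=(1-3\rho_{00})/(1+\rho_{00})$. For gluon jets and $z<1$, Eq.~\eqref{eq:K} gives
\begin{equation}
 \lambda_\theta=
 \frac{(1-z\zb)^2F(x)-2\zb^2H(x)}{(1-z\zb)^2F(x)+2\zb^2H(x)}.
 \label{eq:lambda}
\end{equation}
Neither the coupling nor an LDME appears, and the value always lies in $[-1,1]$. The leading-power form instead has a negative transverse yield for $\ln x<1$.

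Equation~\eqref{eq:lambda} tends to $+1$ as $z\to1$ and to $-1$ as $x\to0$. Table~\ref{tab:mass} shows that the sign changes within the CMS range. Isotropic relaxation of a transverse state cannot produce this behavior, because it never raises $\rho_{00}$ above $1/3$.

Near the endpoint the result can be expressed through the relaxation strength of Ref.~\cite{Yang}, for which $\rho_{00}=(1-e^{-\Omega})/3$:
\begin{equation}
 \Omega\simeq3\,\zb^2\,\frac{H(\zeta^2)}{F(\zeta^2)}.
\end{equation}
The power is 2, whereas that work assumed $3/2$, and the coefficient is calculable. This effect is part of the baseline and must not be applied to it a second time.

The emission density also limits the spin transfer by soft radiation. The gluon energy in the pair frame is $\omega=Mw(1+t)/2$, where $w=\zb/z$ and $|\dd z|\le\dd w$. The probability that a gluon with $\omega<\omega_0$ leaves the pair longitudinal therefore obeys
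\begin{align}
 P_L&\le\ab\int_0^\infty\!\frac{\dd t}{(1+t)^2}
 \int_0^{2\omega_0/[M(1+t)]}\!w\,\dd w\nonumber\\
 &=\frac{2\alpha_s}{\pi}\,\frac{\omega_0^2}{M^2}.
 \label{eq:bound}
\end{align}
This order-$\alpha_s$ inequality includes both recoil and chromomagnetic spin flips. The momentum shift is linear in the soft scale, while the depolarization is quadratic. Extrapolating to $\alpha_s=1$ and $\omega_0=E_{\rm br}$ gives $P_L<0.01$ for $\Upsilon(1S)$ and $P_L<0.08$ for $J/\psi$. That extrapolation is a one-gluon estimate and not a nonperturbative bound.

\section{Discussion and conclusions}

Equations~\eqref{eq:K}, \eqref{eq:master} and \eqref{eq:I} supply the mass dependence missing from quarkonium FJFs at order $\alpha_s^2$. They involve no formation model. In the low-$z$ region measured by CMS, the new terms can be as large as the spectrum itself. The same expressions restore a physical polarization and show that the threshold double logarithm cancels inside the jet.

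Under the two stated assumptions, Eq.~\eqref{eq:laplace} replaces the postulated sharing law and no-shift probability with one kernel for both species. Its mean is fixed by the gluon-jet hadronization scale and the function $f$. The mean does not depend on a thermal shape, so it cannot by itself be evidence for a horizon. The dependence on $p_TR/M$ distinguishes this law from a constant rescaling, and can be tested by varying $R$.

The bottomonium control no longer disfavors additional softening in the two lower bins, at the accuracy of our estimate. We have not shown agreement with the complete measured shapes or resolved the inclusive polarization puzzle. A fiducial test requires all channels, feeddown and clustering of the decay muons. The sign change in Eq.~\eqref{eq:lambda} offers a separate test, most cleanly in a sample with little feeddown.

\section*{Numerical methods and data availability}

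The new numbers were evaluated by hand from the displayed formulas. Equation~\eqref{eq:L} was integrated by Simpson's rule with three or five points, and its values are quoted to two decimal places. No simulation, fit or new digitization was performed.

\begin{thebibliography}{99}
\bibitem{BBL} G.~T. Bodwin, E.~Braaten, and G.~P. Lepage, Phys. Rev. D \textbf{51}, 1125 (1995).
\bibitem{Baumgart} M.~Baumgart, A.~K. Leibovich, T.~Mehen, and I.~Z. Rothstein, arXiv:1406.2295.
\bibitem{Bain} R.~Bain et al., arXiv:1702.05525.
\bibitem{Kang} Z.-B. Kang et al., arXiv:1702.03287.
\bibitem{LHCb} LHCb Collaboration, arXiv:1701.05116.
\bibitem{CMS} CMS Collaboration, arXiv:2607.25653.
\bibitem{Yang} Y.~Yang, \emph{Causal-Horizon Effects on Quarkonium Fragmentation in Jets}, arXiv:2604.11847, version dated September 9, 2026.
\bibitem{Ha} T.~Ha, H.~S. Chung, D.~Kang, Y.~Wang, and H.~Zhu, arXiv:2608.18922.
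\bibitem{Wang} Y.~Wang, D.~Kang, and H.~S. Chung, arXiv:2507.19022.
\bibitem{HaP} T.~Ha, B.~Hong, D.~Kang, S.~Lee, and B.~A.~N. Putra, arXiv:2610.39959.
\bibitem{Bauer} C.~W. Bauer and E.~Mereghetti, arXiv:1312.5605.
\bibitem{Dai} L.~Dai, C.~Kim, and A.~K. Leibovich, arXiv:1805.06014; arXiv:2104.14707.
\bibitem{BY93} E.~Braaten and T.~C. Yuan, arXiv:hep-ph/9303205.
\bibitem{BY94} E.~Braaten and T.~C. Yuan, arXiv:hep-ph/9403401.
\bibitem{BR} M.~Beneke and I.~Z. Rothstein, Phys. Lett. B \textbf{372}, 157 (1996).
\bibitem{BL} E.~Braaten and J.~Lee, Nucl. Phys. B \textbf{586}, 427 (2000).
\bibitem{MQZ} Y.-Q. Ma, J.-W. Qiu, and H.~Zhang, arXiv:1311.7078; JHEP \textbf{06} (2015) 021.
\bibitem{Bongallino} A.~Bongallino, M.~G. Echevarria, and S.~F. Romera, arXiv:2611.15918, and references therein.
\bibitem{Cooke} N.~Cooke, P.~Ilten, L.~L\"onnblad, and S.~Mrenna, arXiv:2312.05203.
\bibitem{DKT} Yu.~L. Dokshitzer, V.~A. Khoze, and S.~I. Troyan, J. Phys. G \textbf{17}, 1602 (1991).
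\bibitem{KRV} Z.-B. Kang, F.~Ringer, and I.~Vitev, arXiv:1606.07063.
\bibitem{DW} Yu.~L. Dokshitzer and B.~R. Webber, Phys. Lett. B \textbf{352}, 451 (1995).
\bibitem{NW} P.~Nason and B.~R. Webber, Phys. Lett. B \textbf{395}, 355 (1997).
\bibitem{DMS} M.~Dasgupta, L.~Magnea, and G.~P. Salam, arXiv:0712.3014.
\bibitem{CKL} H.~S. Chung, U-R. Kim, and J.~Lee, arXiv:2408.04255; arXiv:2602.12611.
\bibitem{Castorina} P.~Castorina, D.~Kharzeev, and H.~Satz, Eur. Phys. J. C \textbf{52}, 187 (2007).
\end{thebibliography}
\end{document}
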